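\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\gl}{\mathfrak{gl}(n,\mathbb F)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and convention}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Admissible transformations of linear systems\\
of second-order ordinary differential equations\\
via linearization along solutions\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short proof of the theorem of Boyko, Lokaziuk and Popovych that describes
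the equivalence groupoid of the class of systems $\bs x_{tt}=V(t)\bs x$
with $n\geqslant2$ dependent variables.
A linear system is its own linearization.
Hence a point transformation between two such systems induces,
along each solution, a linear transformation between the same two systems.
Comparing degrees in the slope of the solution shows that the original transformation
is fiber-preserving unless the systems are similar to $\bs x_{tt}=\bs0$.
No compatibility conditions are computed, and all values of~$n$ are treated at once.
We also obtain the sharp bounds $2n+1$ and $n^2+4$ for the dimensions
of the maximal Lie invariance algebras of the remaining systems,
together with the uniqueness of the most symmetric one, from the rank of a single linear map.
}\par\vspace{5mm}

\noindent{\small\emph{Keywords}:
linear systems of ordinary differential equations,
equivalence groupoid, equivalence group, Lie symmetry, Wilczynski invariant}

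\section{Introduction}

The transformation theory of normal linear systems
\begin{gather}\label{eq:General}
\bs x_{tt}=A(t)\bs x_t+B(t)\bs x+\bs f(t),\quad \bs x=(x^1,\dots,x^n)^{\mathsf T},\quad n\geqslant2,
\end{gather}
goes back to Wilczynski~\cite{wilc}, who studied the changes of variables
$\tilde t=T(t)$, $\tilde{\bs x}=H(t)\bs x$ and their invariants; see also~\cite{seashi}.
General point transformations may mix $t$ with~$\bs x$,
as the projective symmetries of the elementary system $\bs x_{tt}=\bs0$ do.
Gonz\'alez-L\'opez~\cite{gonz} characterized the systems~\eqref{eq:General}
that are similar to the elementary one under point transformations.
Fels~\cite{fels} found the two fundamental point invariants of arbitrary second-order systems.
Doubrov~\cite[Section~6]{doub} identified one of them, the torsion,
with the Wilczynski invariant of the linearization along a solution.

Boyko, Lokaziuk and Popovych~\cite{blp} proved that mixing of $t$ with~$\bs x$
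occurs only for systems similar to the elementary one.
Their main theorem \cite[Theorem~4]{blp}, on which the rest of their paper is built,
describes the equivalence groupoid and the equivalence group of the class~\eqref{eq:General}
in the gauge $A=0$, $\bs f=\bs0$.
Its proof, the only one we know, uses the direct method.
The determining equations are rewritten with $n+1$ auxiliary unknown functions and cross-differentiated,
and the resulting four-index system is split, separately for $n=2$ and $n\geqslant3$.
The equivalence group needs a further computation with a prolongation to derivatives of the arbitrary elements.

A principal consequence is \cite[Theorem~29]{blp}.
If a system~\eqref{eq:General} is not similar to the elementary one,
then the dimension of its maximal Lie invariance algebra lies between $2n+1$ and $n^2+4$,
and the value $n^2+4$ characterizes the orbit of the system
\begin{gather}\label{eq:Submax}
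x^1_{tt}=x^2,\quad x^2_{tt}=\dots=x^n_{tt}=0.
\end{gather}
The proof in~\cite{blp} extends the constant-coefficient case~\cite{bps} through a case analysis
based on Lie's classification of Lie algebras of vector fields on the line.
The value $n^2+4$ is also Egorov's bound for nonflat projective structures in dimension $n+1$.
It was rederived in~\cite{kt}, and the local uniqueness of the extremal structure was proved in \cite[Corollary~4.1]{the},
both times by means of parabolic geometries and Kostant's theorem.

In the present paper we prove both theorems from~\cite{blp} in full by shorter arguments.
For the first one we borrow from~\cite{doub} the idea of linearizing along a solution.
It leads to the identity~\eqref{eq:Key}, a special case of the known transformation law of the Fels torsion,
which we derive in a few lines.
Our observation is that for linear systems this identity is polynomial in~$\bs x_t$,
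and its two sides have incompatible degrees unless the transformation is fiber-preserving or the torsion vanishes.
Divisibility by the total derivative of~$T$ is also used in~\cite{blp}, to set up the determining equations;
here it finishes the argument.
For the second theorem we keep from~\cite{blp,bps} the use of the centralizer of one matrix,
and replace the case analysis by a rank count.
Besides the basic theory of ordinary differential equations, the two proofs use only
the infinitesimal invariance criterion and Frobenius' formula for the dimension of a matrix centralizer.

The paper is organized as follows.
Section~\ref{sec:Groupoid} contains the description of the equivalence groupoid and its proof.
In Section~\ref{sec:DetEqs} we pass to Lie symmetries,
and in Section~\ref{sec:Dims} we estimate the dimensions of their algebras.
Section~\ref{sec:Conclusion} summarizes the method and its scope.

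\begin{notation}
The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and functions are smooth or holomorphic, respectively.
A point transformation $\Phi$: $\tilde t=T(t,\bs x)$, $\tilde{\bs x}=\bs X(t,\bs x)$
is defined on a connected open set $\Omega\subseteq\mathbb F^{n+1}$.
Its source and target systems are considered over the projections of $\Omega$ and $\Phi(\Omega)$ to the $t$-line.
As in~\cite{blp}, statements on orbits and on the form of transformations are local.

The identity matrix is~$E$, $T_{\bs x}$ is a row, $\bs X_{\bs x}$ is an $n\times n$ matrix,
and $\{T,t\}:=T_{ttt}/T_t-\frac32T_{tt}^{\,2}/T_t^{\,2}$.
The symbol $\lambda^{1/2}$ stands for $|\lambda|^{1/2}$ over~$\mathbb R$
and for a fixed local branch over~$\mathbb C$, and $\lambda^{3/2}:=\lambda\lambda^{1/2}$.

We denote by $\bar{\mathcal L}$ the class~\eqref{eq:General}, by $\mathcal L$ the class of its homogeneous systems,
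by $\mathcal L'$ the class of the systems
\[
L'_V\colon\quad\bs x_{tt}=V(t)\bs x,
\]
and by $\mathcal L''$ the subclass of~$\mathcal L'$ with $\tr V=0$.
The traceless parts of $V$ and~$\tilde V$ are $W$ and~$\tilde W$.
The \emph{singular} subclass $\mathcal L'_0$ of~$\mathcal L'$ is defined by $W\equiv0$,
and the \emph{regular} subclass $\mathcal L'_1$ is its complement.
\end{notation}

\section{Equivalence groupoid and equivalence groups}\label{sec:Groupoid}

Let $\bs x_0$ be a solution of~\eqref{eq:General} and $H$ an invertible solution of $H_t=-\frac12HA$.
The substitution $\tilde{\bs x}=H(\bs x-\bs x_0)$ reduces~\eqref{eq:General} to~$L'_V$ with
\begin{gather}\label{eq:FirstGauge}
V=H\big(B-\tfrac12A_t+\tfrac14A^2\big)H^{-1}.
\end{gather}
We call~\eqref{eq:General} regular if this $L'_V$ is regular, and we work in~$\mathcal L'$ from now on.

Let us recall the terminology of~\cite{blp,kbp} for $\mathcal L'$ and its subclasses.
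The \emph{equivalence groupoid} $\mathcal G^\sim$ of a class consists of the \emph{admissible transformations},
i.e., the triples $(V,\Phi,\tilde V)$ where $\Phi$ maps $L'_V$ to $L'_{\tilde V}$ and both systems lie in the class.
The \emph{equivalence group} $G^\sim$ consists of the point transformations
$(t,\bs x,V)\mapsto\big(\Phi(t,\bs x),\mathcal V(t,\bs x,V)\big)$
such that $\Phi$ maps every system $L'_V$ of the class to a system $L'_{\tilde V}$ of the class
with $\tilde V\circ T=\mathcal V(t,\bs x,V(t))$.

An equivalence transformation of~$\mathcal L'_0$ is \emph{insignificant}
if it fixes all points $(t,\bs x,V)$ with $V\in\langle E\rangle$.
If $G^\sim_{\mathcal L'_0}\cap G^\sim_{\mathcal L'}$ is a complement in $G^\sim_{\mathcal L'_0}$
to the subgroup of insignificant transformations,
it is called the \emph{canonical significant equivalence group} of~$\mathcal L'_0$.

A class is \emph{semi-normalized} if each admissible transformation
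is a point symmetry of its source followed by an equivalence transformation.
It is \emph{uniformly semi-normalized with respect to linear superposition of solutions}
if the following stronger conditions hold.
The symmetry can be chosen among the shifts $\bs x\mapsto\bs x+\bs h(t)$ by solutions;
no nontrivial shift of this kind comes from~$G^\sim$;
and $G^\sim$ conjugates the shifts of a system onto those of its image.

\begin{theorem}[{\cite[Theorem~4]{blp}}]\label{thm:Main}
(i) The group $G^\sim_{\mathcal L'}$ is formed by the transformations
\begin{subequations}\label{eq:Equiv}
\begin{gather}
\tilde t=T(t),\quad\tilde{\bs x}=T_t^{\,1/2}C\bs x,\label{eq:EquivA}\\
T_t^{\,2}\tilde V=CVC^{-1}+\tfrac12\{T,t\}E,\label{eq:EquivB}
\end{gather}
\end{subequations}
where $T_t\ne0$ and $C\in{\rm GL}(n,\mathbb F)$.
It is also the equivalence group of~$\mathcal L'_1$
and the canonical significant equivalence group of~$\mathcal L'_0$.

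(ii) No point transformation connects a singular system with a regular one,
i.e., $\mathcal G^\sim_{\mathcal L'}=\mathcal G^\sim_{\mathcal L'_0}\sqcup\mathcal G^\sim_{\mathcal L'_1}$.

(iii) The class $\mathcal L'_1$ is uniformly semi-normalized with respect to linear superposition of solutions.
Its admissible transformations are given by~\eqref{eq:EquivB} and
\begin{gather}\label{eq:Admissible}
\tilde t=T(t),\quad\tilde{\bs x}=T_t^{\,1/2}C\big(\bs x+\bs h(t)\big),\quad\mbox{where}\quad\bs h_{tt}=V\bs h.
\end{gather}

(iv) The class $\mathcal L'_0$ is the $G^\sim_{\mathcal L'}$-orbit of $\bs x_{tt}=\bs0$.
Both $\mathcal L'_0$ and $\mathcal L'$ are semi-normalized.
\end{theorem}

We begin with the classical case of linear transformations~\cite{seashi,wilc}.

\begin{lemma}\label{lem:Linear}
A point transformation $\tilde t=T(t)$, $\tilde{\bs x}=H(t)\bs x$ maps $L'_V$ to $L'_{\tilde V}$
if and only if \eqref{eq:Equiv} holds with a constant matrix~$C$.
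\end{lemma}

\begin{proof}
Put $\varphi:=T_t^{-1/2}$, $C(t):=\varphi H$ and $\bs z:=C\bs x=\varphi\tilde{\bs x}$.
Since $\mathrm d/\mathrm d\tilde t=\pm\varphi^2\mathrm d/\mathrm dt$, we have
$\tilde{\bs x}_{\tilde t\tilde t}=\varphi^2(\varphi\bs z_{tt}-\varphi_{tt}\bs z)$.
Moreover, $\varphi_{tt}/\varphi=-\frac12\{T,t\}$.
For a solution $\bs x$ of~$L'_V$, the system $L'_{\tilde V}$ therefore reads
\[
C_{tt}\bs x+2C_t\bs x_t+CV\bs x=\big(T_t^{\,2}\tilde V-\tfrac12\{T,t\}E\big)C\bs x.
\]
This holds for all $\bs x$ and $\bs x_t$ exactly when $C_t=0$ and \eqref{eq:EquivB} is satisfied.
\end{proof}

In particular, take $C=E$ and $T_t=\varphi^{-2}$,
where $\varphi$ is a nonvanishing local solution of $n\varphi_{tt}=(\tr V)\varphi$. Then
\begin{gather}\label{eq:SecondGauge}
\tilde V\circ T=\varphi^4W,
\end{gather}
so that $L'_V$ is mapped into~$\mathcal L''$, and to the elementary system if it is singular.

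With an arbitrary point transformation $\Phi=(T,\bs X)$ and a slope $\bs p\in\mathbb F^n$
we associate the scalar and the matrix
\[
\lambda:=T_t+T_{\bs x}\bs p,\qquad
N:=\lambda\bs X_{\bs x}-(\bs X_t+\bs X_{\bs x}\bs p)\,T_{\bs x}.
\]
At each point of~$\Omega$, both are polynomials in~$\bs p$ of degree at most one,
and $\lambda$ is a nonzero polynomial because $\mathrm dT\ne0$.

\begin{lemma}\label{lem:Degree}
Fix a point of~$\Omega$. The matrix $N$ is invertible whenever $\lambda\ne0$.
If the components of $N\bs a$ are divisible by~$\lambda^2$ as polynomials in~$\bs p$
for some nonzero $\bs a\in\mathbb F^n$, then $T_{\bs x}=0$ at this point.
\end{lemma}

\begin{proof}
The differential of~$\Phi$ sends the vector $\lambda\,(0,\bs y)-(T_{\bs x}\bs y)(1,\bs p)$ to $(0,N\bs y)$.
The former vector is nonzero if $\lambda\ne0$ and $\bs y\ne\bs0$, which proves the first claim.
If $T_{\bs x}\ne0$, then $\lambda^2$ has degree two, so the divisibility forces $N\bs a=\bs0$ for all~$\bs p$.
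This contradicts the first claim.
\end{proof}

\begin{lemma}\label{lem:Linearization}
Let $\Phi$ map $L'_V$ to $L'_{\tilde V}$.
Evaluate $\lambda$ and $N$ along a solution $\bs x(t)$ of~$L'_V$, with $\bs p=\bs x_t(t)$,
and suppose that $\lambda\ne0$ there. Then the linear transformation
\begin{gather}\label{eq:Linearized}
\tilde t=T\big(t,\bs x(t)\big),\quad\tilde{\bs y}=\lambda^{-1}N\bs y
\end{gather}
also maps $L'_V$ to $L'_{\tilde V}$, and $\lambda^{-3/2}N$ is constant along the solution.
Furthermore,
\begin{gather}\label{eq:Key}
N\,W(t)=\lambda^2\,\tilde W\big(T(t,\bs x)\big)\,N\quad\mbox{for all}\quad(t,\bs x)\in\Omega,\ \ \bs p\in\mathbb F^n.
\end{gather}
\end{lemma}

\begin{proof}
Let $\bs y$ be any solution of~$L'_V$.
As $\lambda\ne0$, for small~$\varepsilon$ the transformation~$\Phi$ locally takes the solutions $\bs x+\varepsilon\bs y$
to solutions $\tilde{\bs x}(\tilde t,\varepsilon)$ of $L'_{\tilde V}$ that depend smoothly on~$\varepsilon$,
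\[
\tilde{\bs x}\big(T(t,\bs x+\varepsilon\bs y),\varepsilon\big)=\bs X(t,\bs x+\varepsilon\bs y).
\]
The system $L'_{\tilde V}$ is linear, so $\tilde{\bs y}:=\p_\varepsilon\tilde{\bs x}|_{\varepsilon=0}$ solves it too.
Differentiating the displayed equality in~$t$ and in~$\varepsilon$ at $\varepsilon=0$ gives
\[
\lambda\tilde{\bs x}_{\tilde t}=\bs X_t+\bs X_{\bs x}\bs p,\qquad
\tilde{\bs x}_{\tilde t}\,T_{\bs x}\bs y+\tilde{\bs y}=\bs X_{\bs x}\bs y,
\]
whence $\tilde{\bs y}=\lambda^{-1}N\bs y$. This proves the first claim.

In~\eqref{eq:Linearized} we have $\mathrm d\tilde t/\mathrm dt=\lambda$.
By Lemma~\ref{lem:Linear}, the matrix $C=\lambda^{-3/2}N$ is constant along the solution,
and the traceless part of~\eqref{eq:EquivB} is $\lambda^2\tilde W=CWC^{-1}=NWN^{-1}$.
The initial data of the solution are arbitrary, so \eqref{eq:Key} holds wherever $\lambda\ne0$.
Being polynomial in~$\bs p$, it holds for all~$\bs p$.
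\end{proof}

\begin{corollary}\label{cor:FiberPreserving}
If $\Phi$ maps $L'_V$ to $L'_{\tilde V}$ and $T_{\bs x}\equiv0$,
then \eqref{eq:Admissible} and \eqref{eq:EquivB} hold.
\end{corollary}

\begin{proof}
Now $C=\lambda^{-3/2}N=T_t^{-1/2}\bs X_{\bs x}$ is a function of $(t,\bs x)$ alone.
It is constant along solutions of every slope, and hence it is constant.
Thus $\Phi$ is a shift $\bs x\mapsto\bs x+\bs h(t)$ followed by the transformation~\eqref{eq:Linearized},
which has the form~\eqref{eq:EquivA} and already maps $L'_V$ to $L'_{\tilde V}$.
So the shift preserves~$L'_V$, and the image~$\bs h$ of the zero solution is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(i) By Lemma~\ref{lem:Linear} and the relation $T_t^{\,2}\tilde W=CWC^{-1}$,
the transformations~\eqref{eq:Equiv} are equivalence transformations of $\mathcal L'$, $\mathcal L'_0$ and $\mathcal L'_1$.
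Conversely, let $(\Phi,\mathcal V)$ be an equivalence transformation of one of these classes.
Together with~$L'_V$, the class contains $L'_{V+\varepsilon E}$, where we take a small constant $\varepsilon\ne0$.
Let $\tilde V$ and $\tilde V_\varepsilon$ be the matrices of their images.
By the chain rule, $\lambda^3\tilde{\bs x}_{\tilde t\tilde t}=N\bs x_{tt}+\bs R(t,\bs x,\bs x_t)$,
where $\bs R$ is determined by~$\Phi$ alone.
Writing this for the two systems and subtracting, we get
\[
\varepsilon N\bs x=\lambda^3(\tilde V_\varepsilon-\tilde V)\bs X.
\]
Lemma~\ref{lem:Degree} gives $T_{\bs x}=0$ for $\bs x\ne\bs0$, and so everywhere.
By Corollary~\ref{cor:FiberPreserving}, $\Phi$ has the form~\eqref{eq:Admissible},
where $\bs h$ solves both $L'_V$ and $L'_{V+\varepsilon E}$. Hence $\bs h=\bs0$.
Moreover, $\mathcal V$ is given by~\eqref{eq:EquivB} at all values of~$V$ that occur in the class.
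For $\mathcal L'$ and $\mathcal L'_1$ these are all matrices.
For $\mathcal L'_0$ they are the scalar matrices,
so $(\Phi,\mathcal V)$ differs by an insignificant transformation from exactly one transformation~\eqref{eq:Equiv}.

(ii) Choose $\bs p$ with $\lambda\ne0$ in~\eqref{eq:Key}.
Then $N$ is invertible, so $W(t)=0$ if and only if $\tilde W(T(t,\bs x))=0$.

(iii) Let $\Phi$ map a regular system $L'_V$ to $L'_{\tilde V}$.
At a point with $W(t)\ne0$, take a nonzero column of~$W(t)$ as~$\bs a$.
By~\eqref{eq:Key}, $\lambda^2$ divides $N\bs a$, and Lemma~\ref{lem:Degree} gives $T_{\bs x}=0$.
This equality extends to all of~$\Omega$ by continuity if $W$ vanishes on no open set,
in particular if $V$ is analytic.
For the other smooth~$V$ it extends by Remark~\ref{rem:Smooth} below.
Corollary~\ref{cor:FiberPreserving} now gives~\eqref{eq:Admissible} and~\eqref{eq:EquivB}.
The other two conditions of uniform semi-normalization hold because a transformation~\eqref{eq:EquivA} is linear in~$\bs x$.
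It preserves the zero solution, and it conjugates the shift by~$\bs h$ to the shift by the image of~$\bs h$.

(iv) The claim on the orbit follows from (ii) and~\eqref{eq:SecondGauge}.
For any admissible transformation $(V,\Phi,\tilde V)$,
Lemmas~\ref{lem:Linearization} and~\ref{lem:Linear} provide a transformation~$\Psi$ of the form~\eqref{eq:EquivA}
that maps $L'_V$ to $L'_{\tilde V}$.
Then $\Phi=\Psi\circ(\Psi^{-1}\circ\Phi)$, and $\Psi^{-1}\circ\Phi$ is a point symmetry of~$L'_V$.
\end{proof}

\begin{remark}\label{rem:Smooth}
For a smooth regular system, $W$ may vanish on a subinterval.
The local treatment in~\cite{blp} does not discuss this case, and we include it for completeness.
Let $\mathbb F=\mathbb R$, and let $U$ be the interior of the set $\{T_{\bs x}=0\}$ in~$\Omega$.
We have shown that $U\ne\varnothing$, and we claim that $U=\Omega$.
By an \emph{arc} we mean a compact connected piece of the graph of a solution in~$\Omega$ along which $\lambda\ne0$.

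An arc that meets~$U$ lies in~$U$.
Indeed, it meets a ball in~$U$ over which $\lambda^{-3/2}N$ is a constant invertible matrix~$C$,
by Corollary~\ref{cor:FiberPreserving}.
Let $z$ be any point of the arc and $\bs p$ its slope there.
All solutions with initial data near $(z,\bs p)$ give arcs through that ball,
so $N=\lambda^{3/2}C$ near $(z,\bs p)$ by Lemma~\ref{lem:Linearization}.
Since $N$ is affine in the slope, this forces $T_{\bs x}=0$ near~$z$.

Now let $z\in\Omega$ belong to the closure of~$U$, and join $z$ by a short arc to a point $z'\ne z$.
For small nonzero times, the derivative of a solution with respect to its initial slope is invertible.
Hence the arcs starting at~$z'$ fill a neighborhood of~$z$, and one of them meets~$U$.
Therefore $z'\in U$, and then $z\in U$.
So $U$ is open and closed in the connected set~$\Omega$.
\end{remark}

Composing~\eqref{eq:Admissible} with the substitutions leading to~\eqref{eq:FirstGauge}, we return to the class~$\bar{\mathcal L}$.

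\begin{corollary}
Every point transformation from a regular system~\eqref{eq:General} to another system~\eqref{eq:General}
has the form $\tilde t=T(t)$, $\tilde{\bs x}=H(t)\bs x+\bs h(t)$.
\end{corollary}

\section{Determining equations for Lie symmetries}\label{sec:DetEqs}

From now on $t$ runs through an interval or a disc~$\mathcal I$
on which the gauges~\eqref{eq:FirstGauge} and~\eqref{eq:SecondGauge} have been made.
Thus $\tr V=0$ and, for a regular system, $V\not\equiv0$.
Let $\mathfrak g_V$ be the maximal Lie invariance algebra of~$L'_V$,
and let $\mathcal P:=\langle1,t,t^2\rangle$.
For a function~$\tau$ of~$t$ and a constant matrix~$\Gamma$, put
\[
F(\tau,\Gamma):=\tau V_t+2\tau_tV-[\Gamma,V],\qquad
\mathcal O:=F\big(\mathcal P\oplus\gl\big).
\]

\begin{lemma}[{cf.\ \cite[Section~4]{blp}}]\label{lem:Rank}
If $\tr V=0$ and $V\not\equiv0$, then $\dim\mathfrak g_V=n^2+2n+3-\dim\mathcal O$.
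\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Main}(iii), the flow of a vector field $Q\in\mathfrak g_V$ consists of transformations
with $T_{\bs x}=0$ and constant $T_t^{-1/2}\bs X_{\bs x}$.
Differentiating these conditions in the flow parameter, we obtain
\[
Q=\tau(t)\p_t+\big(\tfrac12\tau_t\bs x+\Gamma\bs x+\bs\chi(t)\big)\cdot\p_{\bs x},\quad\Gamma\in\gl.
\]
By the infinitesimal invariance criterion, a vector field of this form belongs to~$\mathfrak g_V$ if and only if
its characteristic $\bs y=\frac12\tau_t\bs x+\Gamma\bs x+\bs\chi-\tau\bs x_t$ solves~$L'_V$ whenever $\bs x$ does.
For such~$\bs x$,
\[
\bs y_{tt}-V\bs y=\big(\tfrac12\tau_{ttt}E-F(\tau,\Gamma)\big)\bs x+\bs\chi_{tt}-V\bs\chi.
\]
Since $F(\tau,\Gamma)$ is traceless, the conditions are $\tau\in\mathcal P$, $F(\tau,\Gamma)=0$ and $\bs\chi_{tt}=V\bs\chi$.
The pairs $(\tau,\Gamma)$ contribute $n^2+3-\dim\mathcal O$ dimensions, and the functions~$\bs\chi$ contribute~$2n$.
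\end{proof}

\section{Dimensions of Lie invariance algebras}\label{sec:Dims}

Let $J$ be the matrix whose only nonzero entry is $J^{12}=1$, so that \eqref{eq:Submax} is~$L'_J$.
For $K\in\gl$, let $d_{\mu j}$ be the number of its Jordan blocks
with eigenvalue $\mu\in\mathbb C$ and size at least~$j$, where $j\geqslant1$.
Frobenius' formula \cite[Chapter~VIII]{gant} says that the centralizer of~$K$ has dimension $\sum\min(m,m')$,
summed over the ordered pairs of Jordan blocks with equal eigenvalues, where $m$ and~$m'$ are their sizes.
This sum equals $\sum d_{\mu j}^{\,2}$.
The numbers $d_{\mu j}$ add up to~$n$, and at least two of them are nonzero if $K$ is not scalar.
Then $\sum d_{\mu j}^{\,2}\leqslant(n-1)^2+1$, that is,
\begin{gather}\label{eq:Frobenius}
\dim[\gl,K]\geqslant2n-2\quad\mbox{for}\quad K\notin\langle E\rangle.
\end{gather}
Equality holds exactly when the nonzero $d_{\mu j}$ are $n-1$ and~$1$.
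For nilpotent~$K$ this means that $K$ is similar to~$J$.

\begin{theorem}[{\cite[Theorem~29]{blp}}]\label{thm:Dims}
The maximal Lie invariance algebra~$\mathfrak g$ of a regular system
from any of the classes $\bar{\mathcal L}$, $\mathcal L$, $\mathcal L'$ and $\mathcal L''$ satisfies
\[
2n+1\leqslant\dim\mathfrak g\leqslant n^2+4.
\]
A general system of the class attains the lower bound.
The upper bound is attained exactly on the orbit of~\eqref{eq:Submax} under the equivalence group of the class.
\end{theorem}

Here ``general'' means that a certain nonzero polynomial in the values of the coefficients
and of finitely many of their derivatives at a chosen point does not vanish.

\begin{proof}
The gauges are made by equivalence transformations, so we may work in~$\mathcal L''$.

\medskip\noindent\emph{The upper bound.}
Shift $t$ so that $K:=V(0)\ne0$. Being traceless, $K$ is not scalar.
Consider the evaluation at $t=0$ as a linear map on~$\mathcal O$.
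Its image contains $[\gl,K]$, and its kernel contains the nonzero function
\[
F(t^2,0)=t^2V_t+4tV=4tK+O(t^2).
\]
By~\eqref{eq:Frobenius}, $\dim\mathcal O\geqslant2n-1$, and Lemma~\ref{lem:Rank} gives $\dim\mathfrak g_V\leqslant n^2+4$.
For $V=J$ we have $\mathcal O=[\gl,J]\oplus\langle tJ\rangle$, so the bound is attained.
Here we used that $2J=[\Lambda,J]$ for
\[
\Lambda=\mathop{\rm diag}(\ell_1,\dots,\ell_n):=\mathop{\rm diag}(1,-1,0,\dots,0).
\]

\noindent\emph{The case of equality.}
Let $\dim\mathcal O=2n-1$.
Then the image of the evaluation is $[\gl,K]$ and has dimension $2n-2$, and the kernel is spanned by $F(t^2,0)$.
The image contains the value $2K$ of $F(t,0)$, so $K=[\Gamma,K]$ for some~$\Gamma$.
Hence $\tr K^m=\tr([\Gamma,K]K^{m-1})=0$ for all $m\geqslant1$, and $K$ is nilpotent.
By the equality case of~\eqref{eq:Frobenius}, a constant linear change of~$\bs x$ makes $K=J$.

Now $F(t,\Lambda)$ vanishes at $t=0$, so it is a multiple of $F(t^2,0)$.
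In other words, $F(\tau,\Lambda)=0$ for $\tau=t+ct^2$ with some $c\in\mathbb F$.
Put $s:=t/(1+ct)$, so that $\tau s_t=s$.
Entry by entry, the equation $F(\tau,\Lambda)=0$ says that the function
\[
\tau^2s^{\ell_b-\ell_a}V^{ab}\qquad\mbox{(no summation)}
\]
is locally constant where $\tau\ne0$.
As $t\to0$, it tends to~$1$ for $(a,b)=(1,2)$.
For the other pairs it tends to~$0$, because $\ell_a-\ell_b<2$.
Therefore $V=(1+ct)^{-4}J$ on the component of $\{t\in\mathcal I\mid1+ct\ne0\}$ containing~$0$.
This component is all of~$\mathcal I$, since $V$ is continuous.
The transformation~\eqref{eq:Equiv} with $T=s$ and $C=E$ preserves~$\mathcal L''$ because $\{s,t\}=0$,
and it gives $\tilde V=J$.

\medskip\noindent\emph{The lower bound.}
As $F(0,E)=0$, we have $\dim\mathcal O\leqslant n^2+2$, i.e., $\dim\mathfrak g_V\geqslant2n+1$.
Take $V=K_0+tK_1$, where $K_0$ has zeros on the diagonal and ones elsewhere,
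and $K_1$ is a real traceless diagonal matrix with distinct diagonal entries.
If $F(\tau,\Gamma)=0$ with $\tau\in\mathcal P$, then
\[
(\tau^4\tr V^2)_t=2\tau^3\tr\big(VF(\tau,\Gamma)\big)=0.
\]
Since $\tr V^2$ is a nonconstant polynomial, $\tau=0$.
Then $\Gamma$ commutes with $K_1$ and~$K_0$, so it is scalar. Thus $\dim\mathcal O=n^2+2$ for this~$V$.

In this example the elements of~$\mathcal O$ are polynomials of degree at most two.
Hence the map sending $(\tau,\Gamma)$ to the $2$-jet of $F(\tau,\Gamma)$ at $t=0$ has a nonzero minor of order $n^2+2$.
For arbitrary traceless~$V$, the same minor is a polynomial in the $3$-jet of~$V$ at~$0$,
and $\dim\mathfrak g_V=2n+1$ whenever it does not vanish.
For the three larger classes, fix the gauges by $H(0)=E$, $\varphi(0)=1$ and $\varphi_t(0)=T(0)=0$.
The minor then becomes a polynomial in a finite jet of $(A,B)$ at~$0$.
It is nonzero on each class, because these gauges leave the systems from~$\mathcal L''$ unchanged.
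\end{proof}

The maximal Lie invariance algebra of the elementary system is isomorphic to $\mathfrak{sl}(n+2,\mathbb F)$, see~\cite{fels,gonz}.
Theorems~\ref{thm:Main}(iv) and~\ref{thm:Dims} therefore also give \cite[Theorem~42]{blp}.
In each of the four entire classes, the largest dimension is $(n+2)^2-1$ and the next one is $n^2+4$,
and each of them occurs on a single orbit.

\section{Conclusion}\label{sec:Conclusion}

The linearity of the systems enters the proof of Theorem~\ref{thm:Main} in two ways.
It lets us linearize a point transformation without changing its source and target,
which gives semi-normalization immediately.
It also makes $W$ and~$\tilde W$ in~\eqref{eq:Key} independent of the slope,
so that comparing degrees replaces the compatibility analysis of the determining equations.
The same comparison yields the equivalence groups.
In Theorem~\ref{thm:Dims}, the bound $n^2+4$ comes from $2n-2$ conditions imposed by one value of~$V$
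and one further condition imposed by the element $t^2$ of~$\mathcal P$.

We have not revisited the classification procedures, the classification for $n=2$
or the integration methods developed in~\cite{blp}.

\begin{thebibliography}{99}\itemsep=0ex\small

\bibitem{blp}
Boyko V.M., Lokaziuk O.V. and Popovych R.O.,
Admissible transformations and Lie symmetries of linear systems of second-order ordinary differential equations,
arXiv:2105.05139.

\bibitem{bps}
Boyko V.M., Popovych R.O. and Shapoval N.M.,
Lie symmetries of systems of second-order linear ordinary differential equations with constant coefficients,
\emph{J.~Math. Anal. Appl.} \textbf{397} (2013), 434--440, arXiv:1203.0387.

\bibitem{doub}
Doubrov B.,
Generalized Wilczynski invariants for non-linear ordinary differential equations,
in \emph{Symmetries and overdetermined systems of partial differential equations},
Springer, New York, 2008, pp.~25--40, arXiv:math/0702251.

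\bibitem{fels}
Fels M.E.,
The equivalence problem for systems of second-order ordinary differential equations,
\emph{Proc. London Math. Soc.~(3)} \textbf{71} (1995), 221--240.

\bibitem{gant}
Gantmacher F.R., \emph{The theory of matrices}, Vol.~1, Chelsea, New York, 1959.

\bibitem{gonz}
Gonz\'alez-L\'opez A.,
Symmetries of linear systems of second-order ordinary differential equations,
\emph{J.~Math. Phys.} \textbf{29} (1988), 1097--1105.

\bibitem{kt}
Kruglikov B. and The D.,
The gap phenomenon in parabolic geometries,
\emph{J.~Reine Angew. Math.} \textbf{723} (2017), 153--215.

\bibitem{kbp}
Kurujyibwami C., Basarab-Horwath P. and Popovych R.O.,
Algebraic method for group classification of (1+1)-dimensional linear Schr\"odinger equations,
\emph{Acta Appl. Math.} \textbf{157} (2018), 171--203, arXiv:1607.04118.

\bibitem{seashi}
Se-ashi Y.,
A geometric construction of Laguerre--Forsyth's canonical forms of linear ordinary differential equations,
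\emph{Adv. Stud. Pure Math.} \textbf{22} (1993), 265--297.

\bibitem{the}
The D., On uniqueness of submaximally symmetric parabolic geometries, arXiv:2107.10500.

\bibitem{wilc}
Wilczynski E.J., \emph{Projective differential geometry of curves and ruled surfaces}, Teubner, Leipzig, 1906.

\end{thebibliography}

\end{document}
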